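\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\big\{#1 \mid #2\big\}}
\newcommand{\To}{\rightrightarrows}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{\sffamily The dual of $C(K)$ is a Stegall space whenever $K$ is}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
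We prove in ZFC that if a compact space $K$ belongs to Stegall's class, then so does $C(K)^*$ with its weak* topology. In particular, $C(K)$ is weak Asplund. We also prove that the dual of a Banach space $X$ is in Stegall's class exactly when $X\times H$ is weak Asplund for every Hilbert space $H$. It is therefore consistent, relative to a measurable cardinal, that a product of two weak Asplund spaces fails to be weak Asplund.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
Primary 46B20, 46E15; Secondary 46G05, 47H05, 54C60, 54E52

\noindent{\bfseries Keywords:}
Banach--Mazur game,
G\^ateaux differentiability,
maximally monotone operator,
minimal usco,
Radon measure,
Stegall's class,
weak Asplund space.

\section{Introduction}

All Banach spaces below are real and all compact spaces are Hausdorff. The dual $X^*$ of a Banach space $X$ carries its weak* topology unless a norm is mentioned, and $B_{X^*}$ is its closed unit ball. Let $B$ be a topological space and $Y$ a Hausdorff space. A map $\Phi\colon B\To Y$ is an \emph{usco} if its values are nonempty and compact and $\menge{b\in B}{\Phi(b)\subseteq O}$ is open for every open $O\subseteq Y$. An usco is \emph{minimal} if its graph properly contains the graph of no usco from $B$ to $Y$. We write $\Phi(V)=\bigcup_{b\in V}\Phi(b)$. A set is \emph{residual} if its complement is meager.

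Three classes of spaces will concern us.

\begin{definition}\label{d:classes}
Let $X$ be a Banach space and $Y$ a completely regular space.
\begin{enumerate}
\item $X$ is \emph{weak Asplund} (1968, \cite{Asp}) if every continuous convex function on an open convex subset of $X$ is G\^ateaux differentiable on a residual subset of its domain.
\item $Y$ is a \emph{Stegall space} (1983, \cite{Ste}) if every minimal usco from a Baire space $B$ into $Y$ is single-valued on a residual subset of $B$.
\item $Y$ is \emph{fragmentable} (1985, \cite{JR}) if there is a metric on $Y$ for which every nonempty subset of $Y$ has nonempty relatively open subsets of arbitrarily small diameter.
\end{enumerate}
\end{definition}

Fragmentable spaces are Stegall, and $X$ is weak Asplund when $X^*$ is Stegall. The books \cite{Fab,Phe} and the survey \cite{MSsurvey} give the background.

Ribarska \cite{Rib} proved that $C(K)^*$ is fragmentable for every fragmentable compact space $K$. Under additional set-theoretic axioms, Kalenda \cite{Kal99} found Stegall compacta that are not fragmentable. Kenderov, Moors and Sciffer \cite{KMS} showed that $C(K)^*$ is Stegall for these compacta, using their description as split intervals. For the larger class of weakly Stegall spaces, the passage from $K$ to $C(K)^*$ fails, by an example of Moors and Somasundaram \cite{MS}. To our knowledge, the general case in between has remained open:

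\begin{quote}\emph{Let $K$ be a compact Stegall space. Must $C(K)^*$ be a Stegall space? Must $C(K)$ at least be weak Asplund?}\end{quote}

Theorem~\ref{t:measures} answers both parts positively. Todorcevic \cite{Tod} relates generic selection principles of this kind to fragmentability in the presence of large cardinals. Our proof needs only ZFC.

The search for a converse leads to a second question. It belongs to the permanence problems for weak Asplund spaces, which go back to Phelps \cite{Phe78} and Larman and Phelps \cite{LP}.

\begin{quote}\emph{Is the product of two weak Asplund spaces weak Asplund?}\end{quote}

Cheng and Fabian \cite{CF} treated the product of a G\^ateaux differentiability space with a separable space. A recent preprint of Shang \cite{Sha} states that $X\times\RR$ is weak Asplund whenever $X$ is. Theorem~\ref{t:hilbert} shows that allowing all Hilbert spaces as the second factor forces $X^*$ to be Stegall. Together with an example of Kalenda \cite{Kal02}, this makes a negative answer consistent (Corollary~\ref{c:product}).

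The scheme of our first proof resembles that of Bauschke, Borwein, Wang and Yao \cite{BBWY}, who showed that maximally monotone operators of type (FP) are of dense type. They localize the range of the operator to a tube of radius $\varepsilon$ about a segment. A functional in the tube splits into a core part, on which a weak* limit can be taken, and a remainder, which costs only $O(\varepsilon)$. The limit is taken first, and $\varepsilon\to0$ afterwards. For us, minimality of the usco does the localizing in place of type (FP), and the segment is replaced by a sequence of cores whose width in each fixed direction tends to zero. The estimate then takes the following form.

\begin{lemma}[Tubes]\label{l:tube}
Let $\varepsilon>0$, and let $(C_n)$ be nonempty subsets of $X^*$ such that $\diam\scal{x}{C_n}\to0$ for every $x\in X$. Then $\bigcap_n(C_n+\varepsilon B_{X^*})$ has norm diameter at most $2\varepsilon$.
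\end{lemma}

\begin{proof}
If $x^*$ and $y^*$ lie in the intersection, then
\[
|\scal{x}{x^*-y^*}|\le\diam\scal{x}{C_n}+2\varepsilon\|x\|
\]
for all $x$ and $n$. Let $n\to\infty$.
\end{proof}

The work lies in finding the cores. As in Ribarska's theorem, we split measures into pieces with small supports. Since no fragmenting metric is available, we obtain the pieces by applying the Stegall property of $K$ to an auxiliary space built from positive operators. Readers who know forcing will recognize a generic measure followed by a random point, but no forcing is used.

Section~\ref{s:aux} collects the tools. The two theorems are proved in Section~\ref{s:main}, where Corollary~\ref{c:main} combines them into one list of equivalent conditions.

\section{Preliminary results on uscos and category}\label{s:aux}

Minimality will always be used through the following criterion.

\begin{fact}\label{f:min}
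\emph{(See \cite[Section~3.1]{Fab}.)}
An usco $\Phi\colon B\To Y$ is minimal if and only if, whenever $V\subseteq B$ and $O\subseteq Y$ are open and $\Phi(V)\cap O\neq\varnothing$, there is a nonempty open $V'\subseteq V$ with $\Phi(V')\subseteq O$.
\end{fact}

The next two facts are the basic properties of Stegall's class.

\begin{fact}[Stegall]\label{f:perm}
\emph{(See \cite{Ste} or \cite[Chapter~3]{Fab}.)}
Metrizable spaces, and Hilbert spaces with their weak topology, are Stegall. Subspaces and finite products of Stegall spaces are Stegall. So are continuous Hausdorff images of compact Stegall spaces, and completely regular spaces that are countable unions of closed Stegall subspaces. In particular, $X^*$ is Stegall if and only if $B_{X^*}$ is.
\end{fact}

\begin{fact}[Stegall]\label{f:wa}
\emph{(See \cite[Section~3.2]{Fab} and \cite[Section~7]{Phe}.)}
If $X^*$ is Stegall, then $X$ is weak Asplund, and every maximally monotone operator $X\To X^*$ is single-valued on a residual subset of the interior of its domain.
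\end{fact}

In the \emph{Banach--Mazur game} on $B$, players I and II alternately choose nonempty open sets $V_1\supseteq W_1\supseteq V_2\supseteq W_2\supseteq\cdots$. Its use for uscos and monotone operators is familiar from \cite{PPN}.

\begin{fact}[Banach--Mazur, Oxtoby]\label{f:game}
\emph{(See \cite[Theorem~8.33]{Kec}.)}
A subset $D$ of a nonempty topological space $B$ is residual if and only if II has a strategy ensuring that $\bigcap_nW_n\subseteq D$.
\end{fact}

The following example is needed only for Corollary~\ref{c:product}(ii).

\begin{fact}[Kalenda]\label{f:kal}
\emph{(See \cite{Kal02}.)}
If ZFC is consistent with the existence of a measurable cardinal, then ZFC is consistent with the existence of a weak Asplund space whose dual is not Stegall.
\end{fact}

For the rest of this section, $B$ is a nonempty Baire space and $K$ is a nonempty compact space. ``Almost everywhere'' (a.e.) means outside a meager set. Let $L(B)$ be the vector space of bounded real functions on $B$ with the Baire property, where functions are identified and ordered a.e. The next lemma is classical; we include its short proof.

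\begin{lemma}\label{l:L}
The following hold.
\begin{enumerate}
\item Every nonempty subset of $L(B)$ that is bounded above has a supremum.
\item Let $0\le g\in L(B)$, let $V\subseteq B$ be nonempty and open, and let $\eta>0$. Then there are $\alpha\ge0$ and a nonempty open $V'\subseteq V$ such that $\alpha\le g\le\alpha+\eta$ a.e.\ on $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For $g\in L(B)$ and $\alpha\in\QQ$, let $O_\alpha(g)$ be the union of all open sets on which $g>\alpha$ a.e. Banach's category theorem gives $g>\alpha$ a.e.\ on $O_\alpha(g)$, and the Baire property shows that $\{g>\alpha\}\smallsetminus O_\alpha(g)$ is meager. Given a nonempty set $\mathcal G$ that is bounded above, put
\[
s(b)=\sup\menge{\alpha\in\QQ}{b\in O_\alpha(g)\text{ for some }g\in\mathcal G}.
\]
This function is bounded and lower semicontinuous, and $g\le s$ a.e.\ for each $g\in\mathcal G$. If $h$ is an upper bound of $\mathcal G$, then $O_\alpha(g)\subseteq O_\alpha(h)$ for all $g\in\mathcal G$ and all $\alpha$. Hence $s\le h$ a.e.

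(ii): One of the sets $V\cap\{k\eta\le g<(k+1)\eta\}$, $k=0,1,\ldots$, is nonmeager. It has the Baire property, so it contains almost every point of a nonempty open subset of $V$.
\end{proof}

By a \emph{positive operator} we mean a linear map $S\colon C(K)\to L(B)$ such that $Sf\ge0$ whenever $f\ge0$. We write $R\le S$ if $S-R$ is positive. Since $|Sf|\le\|f\|S\one$, we have $S=0$ if and only if $S\one=0$. Call an open set $O\subseteq K$ \emph{$S$-null} if $Sf=0$ for every $f\ge0$ whose closed support lies in $O$. Let $\supp S$ be the complement of the union of the $S$-null sets. Clearly $0\le R\le S$ implies $\supp R\subseteq\supp S$.

\begin{lemma}\label{l:supp}
Let $S$ be a nonzero positive operator.
\begin{enumerate}
\item $\supp S\neq\varnothing$, and $Sf\ge(\min_{\supp S}f)\,S\one$ for every $f\in C(K)$.
\item If an open set $O$ meets $\supp S$, then there is a nonzero positive operator $R\le S$ with $\supp R\subseteq O$.
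\end{enumerate}
\end{lemma}

\begin{proof}
(i): Suppose that $f\ge0$ vanishes on $\supp S$, and let $\eta>0$. The support of $(f-\eta)^+$ is covered by finitely many $S$-null sets, so a partition of unity gives $S\big((f-\eta)^+\big)=0$. Thus $0\le Sf\le\eta S\one$ for all $\eta>0$, and $Sf=0$. As $S\one\ne0$, the support of $S$ is nonempty. For arbitrary $f$, put $m=\min_{\supp S}f$. Then $S(f-m)\ge-S\big((m-f)^+\big)=0$.

(ii): The set $O$ is not $S$-null, so there is $g\in C(K)$ with $0\le g\le1$, closed support in $O$, and $Sg\ne0$. Take $Rf=S(gf)$.
\end{proof}

The last tool is an exhaustion argument. It will produce the remainder in our tubes.

\begin{lemma}\label{l:exh}
Let $S$ be a positive operator, and let $(S_i)_{i\in I}$ be nonzero positive operators such that every nonzero positive $R\le S$ satisfies $S_i\le R$ for some $i$. Let $V\subseteq B$ be nonempty and open, and let $\eta>0$. Then there are a finite list $i_1,\ldots,i_m$ in $I$, with repetitions and $m=0$ allowed, and a nonempty open $V'\subseteq V$ such that
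\[
\sum_{j=1}^mS_{i_j}\le S
\qquad\text{and}\qquad
\sum_{j=1}^mS_{i_j}\one\ge S\one-\eta\quad\text{a.e.\ on }V'.
\]
\end{lemma}

\begin{proof}
For finite $J\subseteq I\times\NN$, put $R_J=\sum_{(i,k)\in J}S_i$. By Zorn's lemma, there is a maximal set $M\subseteq I\times\NN$ such that $R_J\le S$ for all finite $J\subseteq M$. Each $i$ occurs in only finitely many pairs of $M$, because $S_i\one\ne0$.

For $f\ge0$, use Lemma~\ref{l:L}(i) to define $R_\infty f=\sup_JR_Jf$, where $J$ ranges over the finite subsets of $M$. The family $(R_J)$ is directed upwards, so $R_\infty$ is additive and positively homogeneous on the positive cone. It therefore extends to a positive operator with $R_J\le R_\infty\le S$. If $R_\infty\ne S$, then $S_i\le S-R_\infty$ for some $i$, and we could add a new pair $(i,k)$ to $M$. Hence $S\one=\sup_JR_J\one$.

Since $V$ is nonmeager, $S\one-\eta\one_V$ is not an upper bound of the functions $R_J\one$. So for some $J$ the set $V\cap\{R_J\one>S\one-\eta\}$ is nonmeager. The Baire property now provides $V'$.
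\end{proof}

\section{Main results}\label{s:main}

For a nonempty closed set $F\subseteq K$, let $P(F)\subseteq C(K)^*$ denote the weak* compact convex set of Radon probability measures carried by $F$. We first answer the question about $C(K)$.

\begin{theorem}\label{t:measures}
Let $K$ be a nonempty compact Stegall space. Then $P(K)$ and $C(K)^*$ are Stegall spaces. In particular, $C(K)$ is weak Asplund.
\end{theorem}

\begin{proof}
The ball $B_{C(K)^*}$ is the image of $[0,1]\times P(K)\times P(K)$ under the continuous map $(t,\mu,\nu)\mapsto t\mu-(1-t)\nu$. By Facts~\ref{f:perm} and~\ref{f:wa}, it suffices to treat $P(K)$.

Let $B$ be a nonempty Baire space and $\Phi\colon B\To P(K)$ a minimal usco. For $\varepsilon\in\left]0,1\right[$, we shall prove that
\begin{equation}\label{e:D}
D_\varepsilon=\menge{b\in B}{\Phi(b)\text{ has norm diameter at most }2\varepsilon}
\end{equation}
is residual. The theorem follows on intersecting a sequence of these sets with $\varepsilon\to0$.

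\emph{Step 1: the operator associated with $\Phi$.}\\
Choose $\varphi(b)\in\Phi(b)$ for each $b$. Let $f\in C(K)$ and $\alpha\in\RR$. The set $\menge{b}{\scal{f}{\varphi(b)}>\alpha}$ contains the open set
\[
\menge{b}{\scal{f}{\mu}>\alpha\text{ for all }\mu\in\Phi(b)}
\]
and, by Fact~\ref{f:min}, lies in its closure. Hence it has the Baire property, and
\[
Tf=\scal{f}{\varphi(\cdot)}
\]
defines a positive operator $T\colon C(K)\to L(B)$ with $T\one=1$. Moreover, for every open $V\subseteq B$,
\begin{equation}\label{e:transfer}
Tf\ge\alpha\ \text{ a.e.\ on }V
\quad\Longrightarrow\quad
\scal{f}{\mu}\ge\alpha\ \text{ for all }\mu\in\Phi(V).
\end{equation}
Indeed, if the conclusion failed, Fact~\ref{f:min} would give a nonempty open subset of $V$ on which $Tf<\alpha$. Such a set is nonmeager.

\emph{Step 2: a minimal usco into $K$.}\\
Let $\mathcal Q$ be the set of nonzero positive operators $S\le T$, with the discrete topology, and put
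\[
Z=\menge{(S_1,S_2,\ldots)\in\mathcal Q^{\NN}}{S_1\ge S_2\ge\cdots}.
\]
This is a closed subset of $\mathcal Q^{\NN}$, so it is completely metrizable. A \emph{node} is a nonempty finite nonincreasing sequence $\sigma$ in $\mathcal Q$. We write $S_\sigma$ for its last term, $F_\sigma=\supp S_\sigma$, and $[\sigma]$ for the set of elements of $Z$ that begin with $\sigma$. The sets $[\sigma]$ are nonempty and form a base of $Z$. Define
\[
\Psi\colon Z\To K\colon(S_1,S_2,\ldots)\mapsto\bigcap_n\supp S_n.
\]
The values of $\Psi$ are nonempty and compact, by Lemma~\ref{l:supp}(i), and $\Psi([\sigma])\subseteq F_\sigma$.

Let $O\subseteq K$ be open. If $\Psi(z)\subseteq O$, compactness gives an initial segment $\sigma$ of $z$ with $F_\sigma\subseteq O$. Thus $\Psi$ is an usco. If $\Psi([\sigma])$ meets $O$, then Lemma~\ref{l:supp}(ii) gives $R\in\mathcal Q$ with $R\le S_\sigma$ and $\supp R\subseteq O$, so $\Psi([\sigma,R])\subseteq O$. Thus $\Psi$ is minimal.

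Since $K$ is Stegall, there are dense open sets $G_1,G_2,\ldots\subseteq Z$ such that
\begin{equation}\label{e:single}
\Psi(z)\text{ is a singleton for every }z\in\bigcap_nG_n.
\end{equation}
For a node $\sigma$ and $n\ge1$, let $E(\sigma,n)$ be the set of nodes $\tau$ that properly extend $\sigma$ and satisfy $[\tau]\subseteq G_n$. If $R\in\mathcal Q$ and $R\le S_\sigma$, then $G_n$ meets $[\sigma,R]$, so some $\tau\in E(\sigma,n)$ has $S_\tau\le R$. Consequently, Lemma~\ref{l:exh} applies to $S_\sigma$ and the family $(S_\tau)_{\tau\in E(\sigma,n)}$.

\emph{Step 3: a strategy in the game on $B$.}\\
Fix $\varepsilon\in\left]0,1\right[$. Along with her moves $W_n$, player II constructs nonempty finite lists $\mathcal T_n$ of nodes. Sums over a list count repetitions. She begins with $W_0=B$ and the list $\mathcal T_0$ whose only entry is the node $(T)$. She maintains
\begin{equation}\label{e:mass}
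\sum_{\tau\in\mathcal T_n}S_\tau\le T,
\qquad
\sum_{\tau\in\mathcal T_n}S_\tau\one\ge1-(1-2^{-n})\frac{\varepsilon}{2}
\quad\text{a.e.\ on }W_n.
\end{equation}

Suppose that $n\ge1$ and I plays $V_n\subseteq W_{n-1}$. Starting from $V_n$, player II applies Lemma~\ref{l:exh} to each entry $\sigma$ of $\mathcal T_{n-1}$ in turn, shrinking the open set each time. She uses the family indexed by $E(\sigma,n)$ and the tolerance $\eta=2^{-n-1}\varepsilon/|\mathcal T_{n-1}|$. Let $\mathcal T_n$ be the concatenation of the resulting lists. Then \eqref{e:mass} holds on the last open set obtained; in particular, $\mathcal T_n$ is nonempty. Furthermore,
\begin{equation}\label{e:tree}
\text{each }\tau\in\mathcal T_n\text{ belongs to }E(\sigma,n)\text{ for some }\sigma\in\mathcal T_{n-1}.
\end{equation}
She next applies Lemma~\ref{l:L}(ii) to each of the functions $S_\tau\one$, $\tau\in\mathcal T_n$, with tolerance $\varepsilon/(2|\mathcal T_n|)$. This yields her move $W_n\subseteq V_n$ and numbers $\alpha_{n,\tau}\ge0$ such that
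\begin{equation}\label{e:alpha}
S_\tau\one\ge\alpha_{n,\tau}\ \text{ a.e.\ on }W_n,
\qquad
\beta_n:=1-\sum_{\tau\in\mathcal T_n}\alpha_{n,\tau}\in[0,\varepsilon].
\end{equation}
Both bounds on $\beta_n$ follow from \eqref{e:mass}.

\emph{Step 4: the range is confined to a tube.}\\
Consider any play that follows this strategy. For $n\ge1$, set
\[
C_n=\sum_{\tau\in\mathcal T_n}\alpha_{n,\tau}P(F_\tau).
\]
Let $f\in C(K)$ and $m=\min_Kf$. By \eqref{e:mass}, Lemma~\ref{l:supp}(i) and \eqref{e:alpha},
\[
T(f-m)\ge\sum_{\tau\in\mathcal T_n}S_\tau(f-m)
\ge\sum_{\tau\in\mathcal T_n}\alpha_{n,\tau}\big(\min_{F_\tau}f-m\big)
\quad\text{a.e.\ on }W_n.
\]
Hence \eqref{e:transfer} gives, for every $\mu\in\Phi(W_n)$,
\[
\scal{f}{\mu}\ge\sum_{\tau\in\mathcal T_n}\alpha_{n,\tau}\min_{F_\tau}f+\beta_n\min_Kf.
\]
The right-hand side is the minimum of $\scal{f}{\cdot}$ on the weak* compact convex set $C_n+\beta_nP(K)$. As $f$ is arbitrary, the separation theorem shows that
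\begin{equation}\label{e:tube}
\Phi(W_n)\subseteq C_n+\beta_nP(K)\subseteq C_n+\varepsilon B_{C(K)^*}.
\end{equation}

\emph{Step 5: the cores shrink.}\\
Fix $f\in C(K)$. We claim that
\begin{equation}\label{e:osc}
\max_{\tau\in\mathcal T_n}\diam f(F_\tau)\to0.
\end{equation}
Otherwise there is $\gamma>0$ such that infinitely many of the lists $\mathcal T_n$ contain a node $\tau$ with $\diam f(F_\tau)\ge\gamma$. This inequality passes from $\tau$ to any predecessor $\sigma$ as in \eqref{e:tree}, since $F_\tau\subseteq F_\sigma$. The lists are finite, so K\"onig's lemma gives nodes $\tau_n\in\mathcal T_n$ with
\[
\tau_n\in E(\tau_{n-1},n)
\quad\text{and}\quad
\diam f(F_{\tau_n})\ge\gamma
\qquad(n\ge1).
\]
These nodes are initial segments of a single $z\in Z$, and $z\in[\tau_n]\subseteq G_n$ for all $n\ge1$. By \eqref{e:single}, the decreasing compact sets $F_{\tau_n}$ intersect in one point. They therefore eventually lie in any given neighborhood of that point, which contradicts the continuity of $f$. This proves \eqref{e:osc}.

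Since $\sum_\tau\alpha_{n,\tau}\le1$, it follows that $\diam\scal{f}{C_n}\to0$ for every $f\in C(K)$. By \eqref{e:tube} and Lemma~\ref{l:tube}, every $b\in\bigcap_nW_n$ belongs to the set $D_\varepsilon$ of \eqref{e:D}. Fact~\ref{f:game} shows that $D_\varepsilon$ is residual.
\end{proof}

Our second theorem goes in the opposite direction. It uses a Hilbert factor to encode an arbitrary minimal usco in one convex function.

\begin{theorem}\label{t:hilbert}
Let $X$ be a Banach space such that $X\times H$ is weak Asplund for every Hilbert space $H$. Then $X^*$ is a Stegall space.
\end{theorem}

\begin{proof}
By Fact~\ref{f:perm}, it suffices to consider a minimal usco $\Phi\colon B\To B_{X^*}$ on a nonempty Baire space $B$.

\emph{Step 1: the convex function.}\\
Let $\Gamma$ be the set of finite sequences
\[
\sigma=\big((U_1,r_1,k_1),\ldots,(U_m,r_m,k_m)\big),\qquad m\ge0,
\]
where $U_1\supseteq\cdots\supseteq U_m$ are nonempty open subsets of $B$, $r_i>0$, and $k_i\in\NN$. Let $H=\ell_2(\Gamma)$, with orthonormal basis $(e_\sigma)$, and give $X\times H$ the sum norm. For $\sigma$ as above, put
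\[
U_\sigma=U_m,\qquad v_\sigma=\sum_{i=1}^mr_ie_{\sigma|i},
\]
where $\sigma|i$ is the initial segment of length $i$. For the empty sequence, put $U_\varnothing=B$ and $v_\varnothing=0$. Define functions on $X\times H$ by
\[
\ell_\sigma(y)=\scal{y}{v_\sigma}-\tfrac12\|v_\sigma\|^2,
\qquad
g_\sigma(x,y)=\sup_{x^*\in\Phi(U_\sigma)}\scal{x}{x^*}+\ell_\sigma(y).
\]
Let $g=\sup_{\sigma\in\Gamma}g_\sigma$. For $\tau\ne\varnothing$, let $h_\tau$ be the supremum of those $g_\sigma$ for which $\tau$ is not an initial segment of $\sigma$. Then
\[
-\|x\|\le g_\varnothing(x,y)\le h_\tau(x,y)\le g(x,y)\le\|x\|+\tfrac12\|y\|^2.
\]
Thus the convex functions $g$ and $h_\tau$ are continuous. By hypothesis, there are dense open sets $G_1,G_2,\ldots\subseteq X\times H$ such that $g$ is G\^ateaux differentiable at every point of $\bigcap_nG_n$.

\emph{Step 2: a strategy in the game on $B$.}\\
Player II constructs points $p_n=(x_n,y_n)$, numbers $\delta_n>0$, sequences $\sigma_n\in\Gamma$ and moves $W_n\subseteq U_{\sigma_n}$ such that
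\begin{equation}\label{e:near}
\scal{x_n}{x^*}+\ell_{\sigma_n}(y_n)>g(p_n)-\tfrac14\delta_n^2
\qquad\text{for all }x^*\in\Phi(W_n).
\end{equation}
Write $\Delta_n$ for the closed ball with center $p_n$ and radius $2\delta_n$. For $n\ge1$ she also arranges that
\begin{equation}\label{e:balls}
\delta_n\le1/n,\qquad\Delta_n\subseteq G_n\cap\Delta_{n-1}.
\end{equation}
She starts with $p_0=(0,0)$, $\delta_0=1$, $\sigma_0=\varnothing$ and $W_0=B$. Then \eqref{e:near} holds because $g(0,0)=0$.

Suppose that I plays $V_{n+1}\subseteq W_n$. Let $\tau$ be obtained by appending $(V_{n+1},\delta_n,k)$ to $\sigma_n$. Different values of $k$ give different basis vectors, so we can choose $k$ with $|\scal{y_n}{e_\tau}|<\delta_n/4$. Put
\[
p'=(x_n,y_n+\delta_ne_\tau).
\]
We have $\scal{e_\tau}{v_\sigma}=0$ unless $\tau$ is an initial segment of $\sigma$. Hence $h_\tau(p')=h_\tau(p_n)\le g(p_n)$. On the other hand, $v_\tau=v_{\sigma_n}+\delta_ne_\tau$ is an orthogonal sum. Taking any $x^*\in\Phi(V_{n+1})$ and using \eqref{e:near}, we get
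\[
g_\tau(p')\ge\scal{x_n}{x^*}+\ell_{\sigma_n}(y_n)
+\delta_n\scal{y_n}{e_\tau}+\tfrac12\delta_n^2>g(p_n).
\]
So $g(p')>h_\tau(p')$.

The point $p'$ is interior to $\Delta_n$. By continuity, there is a point $p_{n+1}\in G_{n+1}$, interior to $\Delta_n$, with $g(p_{n+1})>h_\tau(p_{n+1})$. Choose $\delta_{n+1}$ so that \eqref{e:balls} holds, and then choose $\sigma_{n+1}$ with
\[
g_{\sigma_{n+1}}(p_{n+1})>\max\big\{h_\tau(p_{n+1}),\ g(p_{n+1})-\tfrac14\delta_{n+1}^2\big\}.
\]
The first bound forces $\tau$ to be an initial segment of $\sigma_{n+1}$, so $U_{\sigma_{n+1}}\subseteq V_{n+1}$. The second shows that some $x^*\in\Phi(U_{\sigma_{n+1}})$ satisfies the inequality in \eqref{e:near} at stage $n+1$. That inequality defines a weak* open set. Fact~\ref{f:min} therefore gives a nonempty open $W_{n+1}\subseteq U_{\sigma_{n+1}}$ for which \eqref{e:near} holds. This is the move of II.

\emph{Step 3: the outcome.}\\
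By \eqref{e:balls}, the points $p_n$ converge to some $(x,y)\in\bigcap_nG_n$. Let $b\in\bigcap_nW_n$ and $x^*\in\Phi(b)$. For $u\in X$, \eqref{e:near} gives
\[
g(x_n+u,y_n)\ge\scal{x_n+u}{x^*}+\ell_{\sigma_n}(y_n)
>g(p_n)+\scal{u}{x^*}-\tfrac14\delta_n^2.
\]
In the limit, $g(x+u,y)\ge g(x,y)+\scal{u}{x^*}$. Thus every element of $\Phi(b)$ is a subgradient of $g(\cdot,y)$ at $x$. This function is G\^ateaux differentiable at $x$, so $\Phi(b)$ is a singleton. Fact~\ref{f:game} completes the proof.
\end{proof}

The two theorems combine as follows. A bounded set $K\subseteq X^*$ is \emph{norming} if $x\mapsto\sup_{x^*\in K}|\scal{x}{x^*}|$ is an equivalent norm on $X$. The basic example is $X=C(K)$, with $K$ identified with the set of Dirac measures.

\begin{corollary}\label{c:main}
For a Banach space $X$ and a weak* compact norming set $K\subseteq X^*$, the following conditions are equivalent.
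\begin{enumerate}
\item $K$ is a Stegall space.
\item $X^*$ is a Stegall space.
\item For every Hilbert space $H$, each maximally monotone operator on $X\times H$ is single-valued on a residual subset of the interior of its domain.
\item For every Hilbert space $H$, the product $X\times H$ is weak Asplund.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii): Evaluation on $K$ embeds $X$ isomorphically into $C(K)$. The adjoint maps a multiple of $B_{C(K)^*}$ onto a weak* compact set containing $B_{X^*}$. Apply Theorem~\ref{t:measures} and Fact~\ref{f:perm}.

(ii)$\Rightarrow$(i) is part of Fact~\ref{f:perm}, and (ii)$\Rightarrow$(iii) follows from Facts~\ref{f:perm} and~\ref{f:wa}.

(iii)$\Rightarrow$(iv): Extend the subdifferential of a continuous convex function to a maximally monotone operator. The function is G\^ateaux differentiable at each point of its domain where the extension is single-valued.

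(iv)$\Rightarrow$(ii) is Theorem~\ref{t:hilbert}.
\end{proof}

We can now return to products.

\begin{corollary}\label{c:product}
The following hold.
\begin{enumerate}
\item The class of weak Asplund spaces is closed under finite products if and only if every weak Asplund space has a Stegall dual.
\item If ZFC is consistent with the existence of a measurable cardinal, then it is consistent with the existence of a weak Asplund space $X$ and a Hilbert space $H$ such that $X\times H$ is not weak Asplund.
\end{enumerate}
\end{corollary}

\begin{proof}
Hilbert spaces are weak Asplund, so Theorem~\ref{t:hilbert} gives the ``only if'' part of (i). The ``if'' part follows from Facts~\ref{f:perm} and~\ref{f:wa}. For (ii), apply Theorem~\ref{t:hilbert} to the space in Fact~\ref{f:kal}.
\end{proof}

\begin{remark}
Theorem~\ref{t:measures} yields further permanence properties. The weak* closed convex hull of a weak* compact Stegall set $K\subseteq X^*$ is Stegall, because it is the image of $P(K)$ under the barycenter map. If $X^*$ and $Y^*$ are Stegall, then so is the dual of the injective tensor product of $X$ and $Y$. Indeed, the functionals $x^*\otimes y^*$ with $(x^*,y^*)\in B_{X^*}\times B_{Y^*}$ form a weak* compact norming Stegall set. In particular, $C(K,X)$ is weak Asplund whenever $K$ and $X^*$ are Stegall.

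The Banach spaces with Stegall dual form the largest class of weak Asplund spaces that contains the Hilbert spaces and is closed under finite products; this follows from Corollary~\ref{c:main}.

Corollary~\ref{c:product}(ii) is a consistency result, and we do not obtain a counterexample to the product question in ZFC alone. By part (i), finding one is the same problem as finding, in ZFC, a weak Asplund space whose dual is not Stegall. All our other results are theorems of ZFC.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Asp} E.~Asplund, Fr\'echet differentiability of convex functions, \emph{Acta Math.} 121 (1968), 31--47.

\bibitem{BBWY} H.H.~Bauschke, J.M.~Borwein, X.~Wang and L.~Yao, Every maximally monotone operator of Fitzpatrick--Phelps type is actually of dense type, \emph{Optim. Lett.} 6 (2012), 1875--1881.

\bibitem{CF} L.~Cheng and M.~Fabian, The product of a G\^ateaux differentiability space and a separable space is a G\^ateaux differentiability space, \emph{Proc. Amer. Math. Soc.} 129 (2001), 3539--3541.

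\bibitem{Fab} M.~Fabian, \emph{G\^ateaux Differentiability of Convex Functions and Topology: Weak Asplund Spaces}, Wiley, 1997.

\bibitem{JR} J.E.~Jayne and C.A.~Rogers, Borel selectors for upper semi-continuous set-valued maps, \emph{Acta Math.} 155 (1985), 41--79.

\bibitem{Kal99} O.~Kalenda, Stegall compact spaces which are not fragmentable, \emph{Topology Appl.} 96 (1999), 121--132.

\bibitem{Kal02} O.F.K.~Kalenda, A weak Asplund space whose dual is not in Stegall's class, \emph{Proc. Amer. Math. Soc.} 130 (2002), 2139--2143.

\bibitem{Kec} A.S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KMS} P.S.~Kenderov, W.B.~Moors and S.~Sciffer, A weak Asplund space whose dual is not weak* fragmentable, \emph{Proc. Amer. Math. Soc.} 129 (2001), 3741--3747.

\bibitem{LP} D.G.~Larman and R.R.~Phelps, G\^ateaux differentiability of convex functions on Banach spaces, \emph{J. London Math. Soc.} 20 (1979), 115--127.

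\bibitem{MSsurvey} W.B.~Moors and S.~Somasundaram, Some recent results concerning weak Asplund spaces, \emph{Acta Univ. Carolin. Math. Phys.} 43 (2002), no.~2, 67--86.

\bibitem{MS} W.B.~Moors and S.~Somasundaram, A weakly Stegall space that is not a Stegall space, \emph{Proc. Amer. Math. Soc.} 131 (2003), 647--654.

\bibitem{Phe78} R.R.~Phelps, Problems concerning weak Asplund spaces, in \emph{Abstracta, 6th Winter School on Abstract Analysis}, Czechoslovak Academy of Sciences, 1978, 71--73.

\bibitem{Phe} R.R.~Phelps, \emph{Convex Functions, Monotone Operators and Differentiability}, second edition, Springer, 1993.

\bibitem{PPN} D.~Preiss, R.R.~Phelps and I.~Namioka, Smooth Banach spaces, weak Asplund spaces and monotone or usco mappings, \emph{Israel J. Math.} 72 (1990), 257--279.

\bibitem{Rib} N.K.~Ribarska, Internal characterization of fragmentable spaces, \emph{Mathematika} 34 (1987), 243--257.

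\bibitem{Sha} S.~Shang, The product of a weak Asplund space and a one-dimensional space is a weak Asplund space, preprint, arXiv:2510.26827, 2025.

\bibitem{Ste} C.~Stegall, A class of topological spaces and differentiation of functions on Banach spaces, \emph{Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen} 10 (1983), 63--77.

\bibitem{Tod} S.~Todorcevic, Universally meager sets and principles of generic continuity and selection in Banach spaces, \emph{Adv. Math.} 208 (2007), 274--298.

\end{thebibliography}

\end{document}
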